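\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newcommand{\ddc}{\mathrm{dd^c}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Mreg}{M_{\mathrm{reg}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\diag}{diag}

\title{Bando-Futaki Invariants and the Gauss Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Liu's formula for the Bando-Futaki invariants of a
projective hypersurface. It uses two pointwise identities for the Gauss map
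and a first-order recursion. The same proof gives the $q$-th invariant of a
singular hypersurface whose singular set has codimension at least $q$ in it,
and this bound is sharp.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Futaki invariant \cite{Fu} obstructs K\"ahler-Einstein metrics on Fano
manifolds, and Ding and Tian \cite{DT} extended it to normal varieties.
Bando \cite{Ba} attached a similar invariant to each Chern form. It vanishes
if that form is harmonic for some metric in the K\"ahler class. Bando and
Mabuchi \cite{BM} integrated these invariants to the higher K-energies; see
also \cite{We}.

Lu \cite{Lu} computed the Futaki invariant of complete intersections, and
other derivations are due to Yotov \cite{Yo} and to Phong and Sturm
\cite{PS}. Liu \cite{Liu} computed all the Bando-Futaki invariants of a
hypersurface. She inverts the induced metric in an affine chart, expands the
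polarized Chern form $\tilde P^q(\nabla X,\Theta,\dots,\Theta)$, and finds
the Hodge decomposition of a form built from it. The shortest earlier proof
known to us is Pingali's \cite[Section 4]{Pi}. It keeps Liu's strategy and
does the algebra with generating series and a determinant lemma from
\cite{PT}.

This paper proves Liu's formula by a different route, in which the inverse
metric, $\nabla X$ and the polarized Chern form do not occur. No result of
\cite{Liu}, \cite{Lu} or \cite{Pi} is assumed. Throughout,
$\ddc=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$.

\begin{definition}\label{def}
Let $(M,\omega_M)$ be a compact K\"ahler manifold of dimension $m$, with
Chern forms $c_q$. Write $c_q-Hc_q=\ddc f_q$, where $H$ is the harmonic
projection. The $q$-th Bando-Futaki invariant of a holomorphic vector field
$X$ is
\[
\cF_q(X)=\int_M L_Xf_q\wedge\omega_M^{m+1-q},\qquad 1\le q\le m.
\]
\end{definition}

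By \cite{Ba}, this number depends neither on $f_q$ nor on the choice of
$\omega_M$ in its class.

Now let $M\subset\CP^n$ be a hypersurface with reduced equation $F=0$ of
degree $d\le n$, and put $m=n-1$. Let $\omega=\ddc\log|Z|^2$ be the
Fubini-Study form and $\omega_M=(n+1-d)\omega$. A holomorphic vector field on
$\CP^n$ acts on polynomials through its unique expression
\[
X=\sum_{a,b=0}^n\Lambda_{ab}Z_b\frac{\partial}{\partial Z_a},
\qquad\tr\Lambda=0 .
\]
This is the normalization of \cite{Liu}. If $M$ is singular, as in Liu's
example of a cubic surface, then $\cF_q$ means the integral over the smooth
part $\Mreg$ with Liu's explicit potential $f_q$, recalled in \eqref{fq}.

\begin{theorem}\label{main}
Suppose that $XF=\kappa F$ with $\kappa$ constant, and let $1\le q\le n-1$.
If $M$ is singular, assume that $\dim\Sing M\le n-1-q$. Then
\begin{equation}\label{formula}
\cF_q(X)=-(n+1-d)^{n-q}\,\frac{(d-1)(n+1)}{n}
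\sum_{j=0}^{q-1}(-d)^j(j+1)\binom{n}{q-j-1}\kappa .
\end{equation}
\end{theorem}

For smooth $M$, the setting of Definition \ref{def}, this is
\cite[Theorem 1.1]{Liu}. Every $q$ is also allowed when the singularities
are isolated. Singular hypersurfaces matter here, because for smooth $M$ both
sides of \eqref{formula} are zero. Proposition \ref{smooth} shows this
directly, and so gives a second proof of the smooth case in a few lines.
Example \ref{sharp} shows that the bound on $\dim\Sing M$ cannot be relaxed.

Here is an outline of the proof. Let $\nu$ be the pull-back of the
Fubini-Study form by the Gauss map, and let $u$ and $v$ be the Hamiltonians
of $X$ for $\omega$ and $\nu$. The Chern forms are polynomials in $\omega$
and $\nu$, so $\cF_q(X)$ is a linear combination of the integrals
$\int u\,\nu^j\omega^{m-j}$. One integration by parts gives a linear relation
among these and the integrals $\int v\,\nu^j\omega^{m-j}$. The key step is
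the symmetry
\[
(n-j)\int u\,\nu^j\omega^{m-j}=(j+1)\int v\,\nu^j\omega^{m-j},
\]
which comes from $\tr\Lambda=0$. It turns the relation into a recursion whose
solution is $-(j+1)(d-1)^j\kappa$. A geometric series then gives
\eqref{formula}.

\begin{corollary}[Lu \cite{Lu}]
If $XF=\kappa F$, then
\[
\cF_1(X)=-(n+1-d)^{n-1}\frac{(n+1)(d-1)}{n}\,\kappa .
\]
\end{corollary}

Several ingredients are known, and we reprove them. The function $\xi$ below
is the Ricci potential, up to sign, used in \cite{Ti,Lu,Liu}.
Lemma \ref{chern} is a closed form of \cite[Lemma 2.3]{Liu}, and its proof
uses the device of \cite{PT,Pi} for matrices of forms with $A^2=aA$. The case
$j=0$ of Lemma \ref{moments} is \cite[Theorem 5.1]{Lu}. Moving $L_X$ from
$f_q$ to $\omega$ is standard \cite[Lemma 4.1]{We}. The symmetry above plays
the part of the vanishing result \cite[Lemma 2.7]{Liu}. Paul \cite{Pa}
related the K-energy to the Gauss map and to discriminants, and Westrich
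\cite{Ws} expressed the higher K-energies through discriminants. In line with
their work, $(j+1)(d-1)^j$ is the degree of the discriminant of forms of
degree $d$ in $j+1$ variables.

\section{Bando-Futaki invariants}

\subsection{The Gauss map and the curvature tensor}

Put $r=d-1$, and let $W$ be the coordinates on the dual projective space. The
Gauss map is $W=[\nabla F(Z)]$, where $\nabla F=(F_0,\dots,F_n)$ is the
vector of partial derivatives. We identify $\Mreg$ with the graph of this
map, and denote by $\Gamma$ the closure of the graph in
$\CP^n\times(\CP^n)^*$. For smooth $M$ we have $\Gamma=M$. Integrals are over
$\Gamma$ unless marked otherwise, and a smooth form on $\Gamma$ is one
restricted from the product.

Differentiating $F(e^{t\Lambda}Z)=e^{t\kappa}F(Z)$ in $Z$ gives
\begin{equation}\label{grad}
\nabla F(e^{t\Lambda}Z)=e^{t\kappa}e^{-t\Lambda^T}\nabla F(Z).
\end{equation}
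So the flow of $X$ lifts to
$\sigma_t(Z,W)=(e^{t\Lambda}Z,e^{-t\Lambda^T}W)$, $t\in\mathbb C$, which
preserves $\Gamma$. We have
$L_X=\frac{\partial}{\partial t}\sigma_t^*|_{t=0}$. Set
\[
\nu=\ddc\log|W|^2,\qquad
u=\frac{\langle\Lambda Z,Z\rangle}{|Z|^2},\qquad
v=-\frac{\langle\Lambda^TW,W\rangle}{|W|^2},\qquad
\xi=\log\frac{|\nabla F|^2}{|Z|^{2r}} .
\]
Thus $u=X\log|Z|^2$ and $v=X\log|W|^2$, and $\omega,\nu,u,v$ are smooth on
$\Gamma$. On $\Mreg$, the definitions and \eqref{grad} give
\begin{equation}\label{basic}
L_X\omega=\ddc u,\qquad L_X\nu=\ddc v,\qquad
X\xi=\kappa+v-ru,\qquad\ddc\xi=\nu-r\omega .
\end{equation}

We use two standard facts about a compact analytic set $Y$ of pure dimension.
The first is Stokes' theorem for smooth forms \cite[Chapter 0, \S2]{GH}. The
second is the Poincar\'e-Lelong formula: if a holomorphic section $\tau$ of a
Hermitian line bundle $L$ vanishes identically on no component of $Y$, then
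$\log\|\tau\|^2$ is integrable and
$\ddc\log\|\tau\|^2=[\operatorname{div}\tau]-c_1(L)$ as currents. See
\cite[Chapter 3, \S2]{GH} for smooth $Y$; the singular case follows by
pulling back to a resolution.

\begin{lemma}\label{normal}
At each point of $\Mreg$ there are coordinates $z_1,\dots,z_m$ and numbers
$s_i\ge0$, $\lambda_i\in\mathbb C$ with the following properties. Put
$\eps_{ij}=\frac{\sqrt{-1}}{2\pi}dz_i\wedge d\bar z_j$, and let $\Theta$ be
$\frac{\sqrt{-1}}{2\pi}$ times the curvature matrix of $\omega$. Then at that
point
\[
\omega=\sum\eps_{ii},\qquad\nu=\sum s_i^2\eps_{ii},\qquad
\Theta_{ij}=\delta_{ij}\omega+\eps_{ji}-s_is_j\eps_{ij}.
\]
The coefficients of $\eps_{ii}$ in $\ddc u$ and $\ddc v$ are $\lambda_i-u$
and $-s_i^2(\lambda_i+v)$, and $\sum\lambda_i=v-u$.
\end{lemma}

\begin{proof}
After a unitary change of $Z$, the point is $[1:0:\dots:0]$ and $M$ is
locally $Z=(1,z,\varphi(z))$ with $\varphi=O(|z|^2)$. A complex symmetric
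matrix is unitarily congruent to a nonnegative diagonal one
\cite[Corollary 4.4.4]{HJ}, so we may take
$\varphi=\frac12\sum s_iz_i^2+O(|z|^3)$. The tangent hyperplane is
$W=(\sum z_i\varphi_i-\varphi,-\varphi_1,\dots,-\varphi_m,1)$. Up to
holomorphic terms of order two, which do not affect $\ddc$ at $z=0$,
\[
Z=(1,z_1,\dots,z_m,0),\qquad W=(0,-s_1z_1,\dots,-s_mz_m,1).
\]
Hence $u=\Lambda_{00}$ and $v=-\Lambda_{nn}$ at $z=0$. The coefficients of
$|z_i|^2$ in $\log|Z|^2$, $\log|W|^2$, $u$ and $v$ are as stated, with
$\lambda_i=\Lambda_{ii}$, and the first two functions have no term
$z_i\bar z_j$ with $i\ne j$. The identity $\sum\lambda_i=v-u$ is
$\tr\Lambda=0$. Finally,
$\log|Z|^2=|z|^2-\frac12|z|^4+\frac14|\sum s_iz_i^2|^2+O(|z|^5)$, so the
metric is
\[
g_{i\bar j}=\delta_{ij}-\delta_{ij}|z|^2-z_j\bar z_i+s_is_jz_i\bar z_j+O(|z|^3),
\]
and $\Theta_{ij}=-\ddc g_{i\bar j}$ at $z=0$.
\end{proof}

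\begin{lemma}\label{symmetry}
For $0\le j<m$, the form $\Omega_j=\nu^j\omega^{m-j}$ satisfies
\[
(n-j)\int u\,\Omega_j=(j+1)\int v\,\Omega_j .
\]
\end{lemma}

\begin{proof}
By Stokes' theorem it suffices to prove the pointwise identity
\[
(m-j)\,\ddc u\wedge\nu^j\omega^{m-j-1}-j\,\ddc v\wedge\nu^{j-1}\omega^{m-j}
=\big((j+1)v-(n-j)u\big)\Omega_j .
\]
In the coordinates of Lemma \ref{normal}, $\Omega_j$ is the sum of the terms
\[
j!\,(m-j)!\,\Big(\prod_{i\in I}s_i^2\Big)\,\eps_{11}\cdots\eps_{mm}
\]
over all subsets $I\subset\{1,\dots,m\}$ of size $j$. Since $\omega$ and
$\nu$ are diagonal, only the diagonal parts of $\ddc u$ and $\ddc v$
contribute to the left side. That side is therefore the same sum, with the
$I$-th term multiplied by
\[
\sum_{i\notin I}(\lambda_i-u)+\sum_{i\in I}(\lambda_i+v)
=(v-u)-(m-j)u+jv=(j+1)v-(n-j)u.\qedhere
\]
\end{proof}

\subsection{Chern forms and their potentials}

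\begin{lemma}\label{chern}
On $\Mreg$,
\[
c_q=\sum_{j=0}^q(-1)^j\binom{n-j}{q-j}\nu^j\omega^{q-j}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{normal}, $\Theta=\omega I+A-B$, where $A_{ij}=\eps_{ji}$ and
$B_{ij}=s_is_j\eps_{ij}$. We have
$\eps_{ij}\eps_{kl}=-\eps_{il}\eps_{kj}$, and this product is zero if $i=k$
or $j=l$. Hence
\[
AB=BA=0,\qquad A^2=-\omega A,\qquad B^2=-\nu B,\qquad
\tr A=\omega,\qquad\tr B=\nu .
\]
So $\tr(A-B)^k=-(-\omega)^k-\nu^k$ for $k\ge1$. Forms of even degree commute,
and the series for $\log\det=\tr\log$ gives
\[
\det\big(I+x(A-B)\big)=(1-x\omega)^{-1}(1+x\nu)^{-1},
\qquad\text{where }x=(1+\omega)^{-1}.
\]
Since $1-x\omega=x$, we obtain
\[
\det(I+\Theta)=\frac{(1+\omega)^{n}}{1+x\nu}
=\sum_{j\ge0}(-\nu)^j(1+\omega)^{n-j}.
\]
Now take the part of bidegree $(q,q)$.
\end{proof}

Define
\begin{equation}\label{fq}
f_q=\sum_{j=1}^q(-1)^j\binom{n-j}{q-j}\sum_{k=1}^jr^{j-k}\,
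\xi\,\nu^{k-1}\omega^{q-k}.
\end{equation}
By \eqref{basic}, $\ddc$ of the inner sum telescopes to
$\nu^j\omega^{q-j}-r^j\omega^q$. Thus $c_q-\alpha_q\omega^q=\ddc f_q$ on
$\Mreg$ for a constant $\alpha_q$. If $M$ is smooth, then $\omega^q$ is
harmonic, so $Hc_q=\alpha_q\omega^q$ and $f_q$ is a potential as in
Definition \ref{def}. For any $M$, the form $f_q$ is $\xi$ times the quotient
of the polynomial $c_q-\alpha_q\omega^q$ by $\nu-r\omega$, which is the
potential of \cite[Section 2.3]{Liu}.

\subsection{Evaluation of the invariants}

On $\Gamma$, the equation $\nabla F(Z)=\tau W$ defines a holomorphic section
$\tau$ of $\mathcal O(r,-1)$ with $\xi=\log\|\tau\|^2$. Its divisor $E$ lies
over $\Sing M$, and $\ddc\xi=\nu-r\omega+[E]$ as currents. Define measures on
$\Gamma$ by
\[
\mu_0=\omega^m,\qquad
\mu_j=(\nu+[E])\wedge\nu^{j-1}\omega^{m-j}\quad(1\le j\le q).
\]
If $M$ is smooth, then $E=0$ and $\mu_j=\Omega_j$ for all $j$. In general
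$\mu_j=\Omega_j$ for $j<q$, because then $m-j>\dim\Sing M$ and $\omega^{m-j}$
vanishes on $E$. This is the only use of the hypothesis on $\Sing M$. It
follows that for every smooth function $\chi$ and $1\le j\le q$,
\begin{equation}\label{parts}
\int\xi\,\ddc\chi\wedge\nu^{j-1}\omega^{m-j}=\int\chi\,(\mu_j-r\mu_{j-1}).
\end{equation}
Taking $\chi=1$ and using $\int\omega^m=d$, we get $\int\mu_j=d\,r^j$.

For every smooth form $\Omega$ of top degree on $\Gamma$ we also have
\begin{equation}\label{flow}
\int L_X(\xi\,\Omega)=0 .
\end{equation}
Indeed, $\int\sigma_t^*(\xi\,\Omega)$ does not depend on $t$. We may
differentiate under the integral sign, because $\xi$ is integrable and, by
\eqref{grad}, $\sigma_t^*\xi-\xi$ is a smooth function of $(t,Z,W)$.

\begin{lemma}\label{moments}
For $0\le j\le q$, the number $b_j=(n-j)\int u\,\mu_j$ equals
$-(j+1)r^j\kappa$.
\end{lemma}

\begin{proof}
On $\CP^n$ put $\psi=\log(|F|^2/|Z|^{2d})$, so that $X\psi=\kappa-d\cdot u$
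and $\ddc\psi=[M]-d\cdot\omega$. The integral $\int_{\CP^n}u\,\omega^n$ is a
unitarily invariant linear function of $\Lambda$. It is therefore a multiple
of $\tr\Lambda$, and vanishes. The argument for \eqref{flow} applies equally
to $\psi$, and gives
\[
0=\int_{\CP^n}L_X(\psi\,\omega^n)
=\kappa+n\int_{\CP^n}\psi\,\ddc u\wedge\omega^m=\kappa+b_0 .
\]

Now let $0\le j<q$, and put $b_{-1}=0$ and $\mu_{-1}=0$. Expand \eqref{flow}
for $\Omega=\Omega_j$ using \eqref{basic} and \eqref{parts}:
\[
0=\int(\kappa+v-ru)\mu_j+j\int v\,(\mu_j-r\mu_{j-1})
+(m-j)\int u\,(\mu_{j+1}-r\mu_j).
\]
By Lemma \ref{symmetry}, $(j+1)\int v\,\mu_j=b_j$ and
$j\int v\,\mu_{j-1}=b_{j-1}$. Also $\int\mu_j=r^j+r^{j+1}$. So the equation
reads
\[
0=(b_j-rb_{j-1}+\kappa r^j)+(b_{j+1}-rb_j+\kappa r^{j+1}).
\]
The first bracket vanishes for $j=0$. By induction,
$b_j=rb_{j-1}-\kappa r^j$ for $0\le j\le q$, and the lemma follows.
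\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply \eqref{flow} to $f_q\wedge\omega^{n-q}$, and then apply \eqref{parts}
to each term of \eqref{fq}. The sum over $k$ telescopes, and we get
\begin{align*}
\int L_Xf_q\wedge\omega^{n-q}
&=-(n-q)\int f_q\wedge\ddc u\wedge\omega^{m-q}\\
&=-(n-q)\sum_{j=1}^q(-1)^j\binom{n-j}{q-j}\int u\,(\mu_j-r^j\mu_0).
\end{align*}
By Lemma \ref{moments},
\[
\int u\,(\mu_j-r^j\mu_0)=-\kappa r^j\Big(\frac{j+1}{n-j}-\frac1n\Big)
=-\frac{(n+1)\kappa}{n}\cdot\frac{j\,r^j}{n-j}.
\]
Since $\frac{n-q}{n-j}\binom{n-j}{q-j}=\binom{m-j}{q-j}$, it follows that
\[
\cF_q(X)=(n+1-d)^{n-q}\,\frac{(n+1)\kappa}{n}
\sum_{j=1}^qj(-r)^j\binom{m-j}{q-j}.
\]
The last sum is the coefficient of $t^q$ in
\[
(1+t)^m\sum_{j\ge1}j\Big(\frac{-rt}{1+t}\Big)^j
=-\frac{rt\,(1+t)^n}{(1+td)^2},
\]
which is $-r\sum_{j=0}^{q-1}(-d)^j(j+1)\binom{n}{q-j-1}$. This proves
\eqref{formula}.
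\end{proof}

The next proof is independent of the lemmas above. Its case $d\ge3$ is the
classical absence of vector fields on smooth hypersurfaces; compare
\cite{MM}.

\begin{proposition}\label{smooth}
If $M$ is smooth and $XF=\kappa F$, then both sides of \eqref{formula}
vanish.
\end{proposition}

\begin{proof}
Let $d\le2$. A linear change of coordinates affects neither $\kappa$ nor, by
Bando's theorem, $\cF_q(X)$. So we may take $F=Z_0$ or $F=\sum Z_a^2$. Then
$(M,\omega)$ is a Hermitian symmetric space, its Chern forms are parallel,
and $\cF_q=0$. The right side contains the factor $(d-1)\kappa$. For $d=2$ we
have $\Lambda+\Lambda^T=\kappa I$, and taking traces gives $\kappa=0$.

Let $d\ge3$. By Euler's identity,
$\sum_a\big((\Lambda-\frac\kappa dI)Z\big)_aF_a=0$. The $F_a$ have no common
zero in $\CP^n$, so they form a regular sequence. The coefficients of any
relation among them therefore lie in the ideal they generate, and this ideal
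contains no nonzero linear form. Hence $\Lambda=\frac\kappa dI$. Since
$\tr\Lambda=0$, both $X$ and $\kappa$ vanish.
\end{proof}

\begin{example}
The cubic surface $Z_0Z_1^2+Z_2^2Z_3-Z_2Z_3^2=0$, considered in
\cite{DT,Lu,Liu}, has one singular point. For $\Lambda=\diag(-7,5,1,1)$ we
have $\kappa=3$, and Theorem \ref{main} gives $\cF_1(X)=-8$ and
$\cF_2(X)=24$. (The value $48$ given for $\cF_2$ in the arXiv version of
\cite{Liu} does not agree with \eqref{formula}.)
\end{example}

\begin{example}\label{sharp}
Let $2\le q\le n-1$ and $F=Z_0^2+\dots+Z_{q-1}^2$. Then $\dim\Sing M=n-q$,
which is one more than Theorem \ref{main} allows, and $M$ is normal if
$q\ge3$. Let $\Lambda$ be diagonal, with first $q$ entries $n+1-q$ and all
other entries $-q$. Then $\kappa=2(n+1-q)$.

The hypothesis of the theorem holds with $q-1$ in place of $q$. So the terms
of \eqref{fq} with $k<q$ contribute to $\cF_q(X)$ exactly as in the proof.
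The one remaining term is $(-1)^q\xi\,\nu^{q-1}$. It is zero here, because
the image of the Gauss map has dimension $q-2$. In \eqref{formula}, however,
this term accounts for
\[
(-1)^q(n-1)^{n-q}(n-q)\,\kappa\Big(\frac{q+1}{n-q}-\frac{q}{n-q+1}\Big)
=2(-1)^q(n+1)(n-1)^{n-q}\neq0 .
\]
Thus \eqref{formula} fails for this hypersurface.
\end{example}

\end{document}
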